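# Rigid structures with no definable order: a short proof on the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Shelah proved, by a probabilistic construction, that there is a finitely axiomatizable class of finite rigid structures on which no formula of $L^\omega_{\infty\omega}$ with counting quantifiers defines a linear order. We give a short, explicit and self-contained proof. It attaches a parity gadget to every vertex neighbourhood of an odd-dimensional hypercube. Rigidity and undefinability both come from one fact: two distinct vertices of a hypercube have 0 or 2 common neighbours.

## 1. Introduction

All structures are finite. A structure is *rigid* if its only automorphism is the identity. We write $C^k$ for $L^k_{\infty\omega}$ with counting. Its formulas are built from atomic formulas by negation, arbitrary conjunctions and the quantifiers $\exists^{\ge m}$ ("there are at least $m$"), using at most $k$ variables in all, free or bound. The logic $L^\omega_{\infty\omega}(C)$ is the union of the $C^k$.

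**Theorem** (Gurevich and Shelah [GS, Theorem 4.1]). *There is a first-order sentence $\alpha$ such that*

1. *every model of $\alpha$ is rigid, and*
2. *for every $k$, there is a model of $\alpha$ on which no $C^k$ formula defines a linear order.*

*In particular, no $L^\omega_{\infty\omega}(C)$ formula defines a linear order on all models of $\alpha$.*

This refuted a conjecture of Dawar. Stolboushkin [S] had earlier proved the version for orders defined in first-order logic.

**Previous proofs.** The proof in [GS] encodes a system of three-variable equations over $\mathbb F_2$ in a structure called a multipede. It has three main parts.

- A random hypergraph, with its small dense sets deleted, gives a locally sparse system whose only solution is zero.
- An analysis of closures in this hypergraph gives a winning strategy in a pebble game.
- The power set of the hypergraph is adjoined to the structure, so that uniqueness of the solution becomes first-order.

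The closest later constructions I know are also probabilistic. Neuen and Schweitzer [NS] use random bipartite expanders and a closure operator. Dawar and Khan [DK] use random 3-XOR systems, and quote theorems on their rank and local consistency. These papers aim at quantitative lower bounds for graph isomorphism algorithms. To obtain the Theorem from them, one must still axiomatize the class.

**What is new.** The contribution is a proof that needs none of the three parts above. It uses long equations: one for each vertex $v$ of the $n$-cube, $n$ odd, saying that the variables at the neighbours of $v$ sum to zero.

- The matrix of the system satisfies $A^2=I$. This replaces the probabilistic construction.
- Two equations share at most two variables. So a violated equation can be repaired by changing one variable, without disturbing a few given other equations. This replaces the closure analysis.
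- Two local axioms force all the required parities. This replaces the power set.

The whole proof is in Sections 2 and 3. It quotes no result, not even the pebble-game characterization of $C^k$. The model for $C^k$ has at most $16^k$ elements. The structures of [GS] are also at least exponential in $k$. I do not recover the linear size achieved in [DK], which the Theorem does not require.

**Borrowed ideas.** Ordered vertices with two feet each come from [GS]. The selectors below form the parity gadget of Cai, Fürer and Immerman [CFI]. Multipedes with gadgets of higher degree, placed on almost disjoint neighbourhoods, appear in [NS]. The computation $A^2=I$ is the familiar "oddtown" argument [B], and the counting step of Lemma 2 is Hella's bijection method [H]. Pago [P] studies ordinary Cai–Fürer–Immerman structures over hypercubes. There the variables sit on the edges, and the structures are not rigid.

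## 2. The axioms and rigidity

The vocabulary has three unary predicates, for *vertices*, *feet* and *selectors*. It has four binary relations: *order*, *adjacency*, *belongs to* and *picks*. We write $N(v)$ for the set of neighbours of a vertex $v$. The sentence $\alpha$ says that the unary predicates partition the universe and that the following hold.

**(A1)** The vertices are linearly ordered. They form a simple graph in which any two distinct vertices have 0 or 2 common neighbours.

**(A2)** Each foot and each selector belongs to exactly one vertex. Each vertex has exactly two feet and at least one selector.

**(A3)** A selector of $v$ picks exactly one foot of each $u\in N(v)$, and nothing else. Distinct selectors of $v$ pick distinct sets of feet.

Two selectors of $v$ *agree at* $u\in N(v)$ if they pick the same foot of $u$. Otherwise they *differ at* $u$.

**(A4)** For every selector $s$ of $v$ and all distinct $u,w\in N(v)$, some selector of $v$ differs from $s$ at $u$ and $w$ and nowhere else.

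**(A5)** Any two selectors of $v$, equal or not, agree at some neighbour of $v$.

All these statements are first-order.

**Lemma 1.** *Every model of $\alpha$ is rigid.*

*Proof.* We first show:

$$\text{any two selectors } s,t \text{ of } v \text{ agree at an odd number of neighbours of } v. \tag{$*$}$$

Otherwise, split the neighbours at which they agree into pairs, and use (A4) to change $t$ on one pair after another. The final selector agrees with $s$ nowhere, contrary to (A5).

Taking $t=s$ in $(*)$ shows that every vertex has odd degree. Let $A$ be the adjacency matrix of the graph over $\mathbb F_2$. The $(u,v)$ entry of $A^2$ is $|N(u)\cap N(v)| \bmod 2$, so (A1) gives $A^2=I$.

Let $\theta$ be an automorphism. It fixes every vertex, because the vertices are linearly ordered. Put $x(u)=1$ if $\theta$ swaps the two feet of $u$, and $x(u)=0$ if it fixes them.

Take any vertex $v$ and a selector $s$ of $v$. Then $\theta(s)$ is a selector of $v$ that differs from $s$ at exactly those $u\in N(v)$ with $x(u)=1$. Since $|N(v)|$ is odd, $(*)$ shows that the number of such $u$ is even. Thus $Ax=0$, and so $x=A^2x=0$. Hence $\theta$ fixes every foot, and by (A3) it fixes every selector. ∎

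## 3. The models and undefinability

Let $n$ be odd. The structure $M_n$ is defined as follows.

- Its graph is the $n$-cube, ordered lexicographically. So the vertex set is $V=\{0,1\}^n$, and two vertices are adjacent if they differ in exactly one coordinate.
- The feet of $v$ are the pairs $(v,i)$ with $i\in\mathbb F_2$.
- The selectors of $v$ are the pairs $(v,s)$, where $s\colon N(v)\to\mathbb F_2$ and $\sum_{u\in N(v)}s(u)=0$. The selector $(v,s)$ picks the feet $(u,s(u))$ for $u\in N(v)$.

Two distinct vertices have two common neighbours if they differ in exactly two coordinates, and none otherwise. This gives (A1), and (A2)–(A4) are immediate. Two selectors of $v$ differ at an even number of its $n$ neighbours, which gives (A5). So $M_n\models\alpha$.

Say that a function $x\colon V\to\mathbb F_2$ is *even at* $v$ if $\sum_{u\in N(v)}x(u)=0$. Every $x\colon V\to\mathbb F_2$ defines a partial map $\sigma_x$ from $M_n$ to itself:

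$$v\mapsto v,\qquad (v,i)\mapsto (v,\,i+x(v)),\qquad (v,s)\mapsto (v,\,s+x|_{N(v)}).$$

It is defined on all vertices and feet. It is defined on the selectors of $v$ exactly when $x$ is even at $v$.

The map $\sigma_x$ is a partial isomorphism. Indeed, it is injective and fixes the vertices. It sends feet of $v$ to feet of $v$, and selectors of $v$ to selectors of $v$. It respects picking because $s(u)=i$ if and only if $s(u)+x(u)=i+x(u)$.

**Lemma 2.** *Let $n>2(k-1)$. Let $\varphi$ be a $C^k$ formula, let $x\colon V\to\mathbb F_2$, and let $\bar a$ assign elements of the domain of $\sigma_x$ to the free variables of $\varphi$. Then*

$$M_n\models\varphi(\bar a)\iff M_n\models\varphi(\sigma_x\bar a).$$

*Proof.* We use induction on $\varphi$, for all $x$ and $\bar a$ at once. The atomic case was just checked, and negations and conjunctions are immediate.

Let $\varphi=\exists^{\ge m}y\,\psi$. Since $y$ is not free in $\varphi$, the tuple $\bar a$ has at most $k-1$ entries. Fix a vertex $v$.

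*Claim. There is an $x'$ that is even at $v$ and for which $\sigma_{x'}\bar a$ is defined and equals $\sigma_x\bar a$.*

If $x$ is even at $v$, take $x'=x$. Otherwise no entry of $\bar a$ is a selector of $v$, because $\sigma_x\bar a$ is defined. Whether $\sigma_x$ is defined at an element, and its value there, depend only on the restriction of $x$ to the following set:

- $\emptyset$, for a vertex;
- $\{u\}$, for a foot of $u$;
- $N(u)$, for a selector of $u$.

For each entry of $\bar a$, this set meets $N(v)$ in at most two vertices, since $u\ne v$ in the last case. As $|N(v)|=n>2(k-1)$, some $w\in N(v)$ lies in none of these sets. Changing the value of $x$ at $w$ gives the required $x'$. This proves the claim.

Let $B_v$ consist of $v$, its feet and its selectors. Since $x'$ is even at $v$, the map $\sigma_{x'}$ is defined on all of $B_v$ and permutes it. By the induction hypothesis for $\psi$ and $x'$, every $b\in B_v$ satisfies

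$$M_n\models\psi(\bar a,b)\iff M_n\models\psi(\sigma_x\bar a,\ \sigma_{x'}b).$$

So $\psi(\bar a,y)$ and $\psi(\sigma_x\bar a,y)$ have equally many solutions $y$ in $B_v$. This holds for each $v$, and the sets $B_v$ partition $M_n$. Hence they have equally many solutions in $M_n$. ∎

**Proof of the Theorem.** Part 1 is Lemma 1. For part 2, let $n=2k-1$, and let $a,b$ be the two feet of some vertex of $M_n$. Let $x$ be the constant function $1$, so that $\sigma_x$ swaps $a$ and $b$. By Lemma 2, every $C^k$ formula $\varphi(y,z)$ satisfies

$$M_n\models\varphi(a,b)\iff M_n\models\varphi(b,a).$$

Since $a\neq b$, the formula $\varphi$ does not define a linear order on $M_n$. ∎

Here $M_n$ has $2^n(3+2^{n-1})\le 16^k$ elements, as stated in the introduction.

## 4. Weinstein's question

Gurevich and Shelah also answer a question of Weinstein [GS, Theorem 4.2]. That result follows at once from the two lemmas.

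**Corollary.** *For every sufficiently large $k$ there are non-isomorphic structures $M$ and $M'$ that satisfy the same $C^k$ sentences, such that every structure satisfying the same $k$-variable first-order sentences as $M$ is rigid.*

*Proof.* Let $k$ be at least the number of variables in $\alpha$, and let $n=2k+1$. Let $a,b$ be the two feet of a vertex of $M_n$. Add a constant symbol to the vocabulary, and put $M=(M_n,a)$ and $M'=(M_n,b)$. These are not isomorphic, because $M_n$ is rigid.

Replacing the constant by a new variable turns a $C^k$ sentence into a $C^{k+1}$ formula. By Lemma 2, this formula holds of $a$ if and only if it holds of $b$. Finally, a structure with the same $k$-variable first-order theory as $M$ satisfies $\alpha$, so it is rigid. ∎

## Appendix. Odd meager hypergraphs without probability

Nothing above depends on this appendix. It shows that the hypergraphs which [GS, Theorem 3.1] obtains by a random construction also have a short deterministic one.

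A 3-uniform hypergraph is *odd* if every nonempty vertex set meets some hyperedge in an odd number of vertices. It is *$l$-meager* if every nonempty set $X$ of at most $2l$ vertices contains fewer than $|X|/2$ hyperedges.

**Proposition.** *For all $l\ge2$ and $N>0$ there is an odd $l$-meager 3-uniform hypergraph with more than $N$ vertices.*

*Proof.* We use two classical facts. There are finite 4-regular graphs of arbitrarily large girth [ES], and every regular bipartite graph of positive degree has a perfect matching (König's theorem).

Passing to a bipartite double cover does not decrease the girth. So there is a 4-regular bipartite graph $\Gamma$ of girth greater than $\max(4l,2N)$. It contains a cycle, so each side has more than $N$ vertices. Call the two sides *rows* and *columns*. Write the biadjacency matrix over $\mathbb F_2$ with a perfect matching on the diagonal.

By a folklore trick, we can reset the diagonal entries one at a time so that every leading principal minor equals $1$. Indeed, the $i$th minor is the $i$th diagonal entry times the previous minor, plus a term independent of that entry. We obtain an invertible matrix with three or four ones in each row. It is the matrix of a subgraph $\Gamma'$ of $\Gamma$.

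Define a hypergraph $H$, starting with the columns as vertices. A row with support $\{a,b,c\}$ gives that hyperedge. A row with support $\{a,b,c,d\}$ gives a new vertex $z$ and the hyperedges $\{a,b,z\}$ and $\{c,d,z\}$.

Suppose a set $X$ meets every hyperedge evenly. Then it meets the support of every row evenly, so by invertibility it contains no column. It then contains no new vertex either. Hence $H$ is odd.

The incidence graph of $H$ is obtained from $\Gamma'$ by expanding each row of degree four into a path with two edges. Contracting these paths turns any cycle into a closed trail of $\Gamma'$ that is no longer. So the incidence graph has girth greater than $4l$.

Now let $0<|X|\le 2l$, and let $X$ contain $e$ hyperedges. A cycle of the incidence graph on $X$ and these hyperedges would have length at most $2|X|\le4l$, so they span a forest. This forest has $|X|+e$ nodes and $3e$ edges. Therefore $3e<|X|+e$, that is, $e<|X|/2$. ∎

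## References

[B] E. R. Berlekamp, On subsets with intersections of even cardinality, *Canad. Math. Bull.* 12 (1969), 471–474.

[CFI] J.-Y. Cai, M. Fürer and N. Immerman, An optimal lower bound on the number of variables for graph identification, *Combinatorica* 12 (1992), 389–410.

[DK] A. Dawar and K. Khan, Constructing hard examples for graph isomorphism, arXiv:1809.08154.

[ES] P. Erdős and H. Sachs, Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl, *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe* 12 (1963), 251–257.

[GS] Y. Gurevich and S. Shelah, On finite rigid structures, *J. Symbolic Logic* 61 (1996), 549–562. Theorem numbers refer to arXiv:math/9411236.

[H] L. Hella, Logical hierarchies in PTIME, *Inform. and Comput.* 129 (1996), 1–19.

[NS] D. Neuen and P. Schweitzer, An exponential lower bound for individualization-refinement algorithms for graph isomorphism, *STOC 2018*; arXiv:1705.03283.

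[P] B. Pago, Lower bounds for Choiceless Polynomial Time via symmetric XOR-circuits, arXiv:2302.05426.

[S] A. Stolboushkin, Axiomatizable classes of finite models and definability of linear order, *LICS 1992*, 64–70.
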